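\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pf}{\noindent\textit{Proof: }}
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}

\title{\textbf{Local maxima and the number of clusters in robust clustering based on trimming}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The trimmed classification likelihood is used to choose the number of clusters because its weights allow superfluous clusters to become empty. The supporting theory concerns the global maximum, while algorithms only deliver local ones. We prove that, for a normal distribution and no trimming, every local maximum has exactly one cluster, whatever the dimension and the number of clusters allowed. We then consider well separated normal components with arbitrary scatter matrices, observed through a finite sample with adversarial outliers. Given spare clusters and a loose enough eigenvalue constraint, every solution is joined to the true clustering by a continuous path along which the criterion hardly decreases. Solutions with a wrong number of sizeable clusters gain a definite amount on this path. This holds for small trimming levels in every dimension, and for all trimming levels up to $1/2$ in high dimension. The paths are obtained by stochastic localization.
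\end{abstract}

\section{Introduction}

A few atypical observations are enough to make a clustering method join two distinct groups or report a group that does not exist. Trimming protects against this by letting the data decide which fraction $\alpha$ of the observations is left out. In clustering the idea goes back to trimmed $k$-means \cite{CGM97}, and TCLUST \cite{GGMM08} extends it to elliptical clusters of unequal sizes and scatters. For a sample $x_1,\dots,x_n\in\R^p$, TCLUST maximizes
\begin{equation}\label{tclust}
\sum_{j=1}^k\sum_{i\in R_j}\log\big(\pi_j\phi(x_i;\mu_j,\Sigma_j)\big)
\end{equation}
over weights, means, scatter matrices and partitions $\{R_0,\dots,R_k\}$ with $\#R_0=[n\alpha]$. Here $\phi$ is the normal density. The ratio between the largest and the smallest eigenvalue of all the $\Sigma_j$ may not exceed a constant $c$.

The weights in (\ref{tclust}) make it costly to split a homogeneous group. The classification trimmed likelihood curves of \cite{GGMM11} exploit this by increasing $k$ until the maximum stops growing. Garc\'{\i}a-Escudero, Hennig, Mayo-Iscar, Morelli and Riani \cite{GHMMR23} showed that one cluster is optimal for a normal distribution when $\alpha=0$, gave inequalities for several components, and proposed a bootstrap calibration of the curves. Global optima of related criteria are studied in \cite{Bry91,Ma06,Dum22}.

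In practice (\ref{tclust}) is maximized by concentration steps \cite{FGM13}, a trimmed form of the classification EM algorithm \cite{CG92}, and these only find local optima. The difficulty is acknowledged but set aside in \cite{GHMMR23}, and \cite{TGM26} names it as one of the two main obstacles for TCLUST in higher dimensions. It bears directly on the choice of $k$, since a local maximum that cuts a group in two reports a cluster that is not there. Experiments suggest that surplus clusters often disappear during a local search \cite{TS14}. We know of no earlier result on the local maxima of (\ref{tclust}) that accounts for this.

More is known for other criteria. Spurious local optima exist for the normal mixture likelihood \cite{Jin16,CSXZ20} and for $k$-means \cite{QZC20}, even with well separated components. For the mixture likelihood with known scatter, they are absent in one dimension when the weights are free \cite{EM26}, and an overparametrized gradient EM algorithm avoids them under separation \cite{XFD24,ZXFD25}. These results do not apply to (\ref{tclust}). The mixture likelihood is concave in the weights, so with spare components one can pass linearly from any solution to a better one without loss. In (\ref{tclust}), sharing a weight equally between two copies of a cluster costs $\log 2$ for each of its observations. The penalty that selects $k$ might thus be expected to create barriers between solutions.

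The purpose of this work is to show that these barriers can be bypassed. For one normal distribution without trimming there is no spurious local maximum at all (Theorem \ref{th1}). For separated components, with trimming, sampling error and outliers, all spurious maxima are shallow once there is room for spare clusters (Theorem \ref{th2}). The proofs move all clusters at once by the Gaussian case of Eldan's stochastic localization \cite{Eld13}. Translations have been used in a similar spirit to test the stability of partitions in Gaussian isoperimetry \cite{MN22}, and describing a nonconvex criterion by paths of small loss is familiar from neural networks \cite{VBB19}. We prove that such paths exist, and make no claim about the time an algorithm needs to find them.

Section \ref{s2} contains the two theorems. Section \ref{s3} draws consequences for the choice of $k$. Section \ref{s4} gives two examples that show the limits of the results, and Section \ref{s5} concludes.

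\section{Theoretical results}\label{s2}

A \emph{configuration} is a list $\theta=(\pi_j,\mu_j,\Sigma_j)_{j=1}^k$ with weights $\pi_j\ge0$ adding up to one. We identify its clusters with the functions $\pi_j\phi(\cdot;\mu_j,\Sigma_j)$ and call their maximum $G_\theta$ the \emph{envelope}. The \emph{cell} $Z_j(\theta)$ is the set where cluster $j$ attains the maximum. Ties always go to the smallest index.

Let $Q$ be a probability measure with finite second moments, and write $Q[h]=\int h\,dQ$. Define
$$
L_\alpha(G)=\max\big\{Q[z\log G]:\ 0\le z\le 1,\ Q[z]=1-\alpha\big\},\qquad L_\alpha(\theta)=L_\alpha(G_\theta).
$$
The maximum is attained when $I_{\{G>\lambda\}}\le z\le I_{\{G\ge\lambda\}}$, where the \emph{threshold} $\lambda$ is the $\alpha$-quantile of $G$ under $Q$, with $\lambda=0$ if $\alpha=0$. If $Q$ is the empirical measure $P_n$ and $n\alpha$ is an integer, then $nL_\alpha(\theta)$ is the maximum of (\ref{tclust}) over partitions. Appending clusters of weight zero does not change $L_\alpha$. We denote the standard normal density by $\gamma$.

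Our paths are built from one transformation. Let $0<\nu\le1$ and $\varphi=\phi(\cdot;0,\nu I)$. For a positive multiple $g$ of $\phi(\cdot;\mu,\Sigma)$, put
\begin{equation}\label{loc}
g^{t,v}(x)=\varphi(x)\,\frac{g}{\varphi}\big(v+\sqrt{1-t}\,x\big),\qquad t\in[0,1],\ v\in\R^p .
\end{equation}
Taking logarithms shows that $g^{t,v}$ is a positive multiple of a normal density with inverse scatter matrix
\begin{equation}\label{prec}
(1-t)\Sigma^{-1}+t(\nu I)^{-1},
\end{equation}
and that all its parameters are continuous in $(t,v)$. Moreover, $g^{0,0}=g$ and $g^{1,v}=(g/\varphi)(v)\,\varphi$.

Let $W_t$ be $\sqrt\nu$ times a standard Brownian motion in $\R^p$. Given finitely many functions $g_j$ as above, set
$$
G_t=\max_j g_j^{t,W_t},\qquad M_t=\sum_j\int g_j^{t,W_t}.
$$

\begin{lemma}\label{le1}
The processes $M_t$ and $\int\varphi\log(G_t/G_0)$ are continuous martingales on $[0,1]$.
\end{lemma}

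\pf For any $\varphi$-integrable $\psi$,
$$
\int\psi(W_t+\sqrt{1-t}\,x)\varphi(x)\,dx=\E[\psi(W_1)\mid W_s,\ s\le t].
$$
With $\psi=\sum_jg_j/\varphi$ the left side is $M_t$. With $\psi=\log(G_0/\varphi)$ it is $\int\varphi\log(G_t/\varphi)$, because (\ref{loc}) applies the same change of variable to all clusters. Continuity is clear for $M_t$. For the second process it follows by dominated convergence, as $\log(G_0/\varphi)$ grows at most quadratically. \fin

We shall also use the following observation. Let $\Psi_t$ be a continuous adapted process with $\Psi_0\ge0$, and let $0\le a<a'$. Then
\begin{equation}\label{stop}
\E\Psi_\tau\ge-a\text{ for all stopping times }\tau\le1\quad\Longrightarrow\quad \Pr\Big(\min_{t\le1}\Psi_t>-a'\Big)>0 .
\end{equation}
Otherwise the hitting time $\tau$ of $-a'$ would be at most $1$ almost surely and would give $\E\Psi_\tau=-a'$.

We begin with a single normal distribution and no trimming, where the result is exact.

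\begin{theorem}\label{th1}
Let $Q=N_p(m,S)$ and $\alpha=0$, and let $c\le\infty$ be at least the eigenvalue ratio of $S$. For any $k$, consider $L_0$ on the configurations with $k$ clusters that satisfy the eigenvalue constraint.
\begin{itemize}
\item[(a)] Every local maximum has exactly one nonzero weight, and the corresponding cluster is $N_p(m,S)$. Hence every local maximum is global.
\item[(b)] For every $\theta$ and $\varepsilon>0$, a continuous path leads from $\theta$ to a global maximum with $L_0\ge L_0(\theta)-\varepsilon$ throughout.
\end{itemize}
\end{theorem}

\pf Use the coordinates $S^{-1/2}(x-m)$ and $\nu=1$. Apply (\ref{loc}) to every cluster, with zero weights staying zero. Let $M(t,v)$ be the resulting total mass, and let $\theta^{t,v}$ be the configuration obtained after dividing by it.

By (\ref{prec}), the new inverse scatter matrices in the original coordinates are $(1-t)\Sigma_j^{-1}+tS^{-1}$. The constraint reads
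$$
\max_j\lambda_{\max}(\Sigma_j^{-1})\le c\min_j\lambda_{\min}(\Sigma_j^{-1}),
$$
which is convex in the inverse matrices. So $\theta^{t,v}$ satisfies it. Furthermore,
\begin{equation}\label{ident}
L_0(\theta^{t,W_t})-L_0(\theta)=\int\gamma\log(G_t/G_0)-\log M_t .
\end{equation}

Let $\theta$ be a local maximum. Choose $t_0\in(0,1)$ and $v_0>0$ such that $L_0(\theta^{t,v})\le L_0(\theta)$ for $t\le t_0$ and $|v|\le v_0$. Let $\tau$ be the first time at which $t=t_0$ or $|W_t|=v_0$. By (\ref{ident}) and Lemma \ref{le1}, $\E\log M_\tau\ge0$ and $\E M_\tau=1$. Strict concavity of the logarithm gives $M_\tau=1$ almost surely.

On the event $\{\tau=t_0\}$, the variable $W_{t_0}$ charges every open subset of $\{|v|<v_0\}$. Thus $M(t_0,\cdot)=1$ on this ball. Being a sum of exponentials of polynomials, it equals $1$ everywhere. Put $g=\sum_j\pi_j\phi(\cdot;\mu_j,\Sigma_j)$. For all $\xi\in\R^p$, conditioning first on $W_{t_0}$ and then on $W_1$ gives
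$$
0=\E\big[e^{\mathrm{i}\xi'W_{t_0}}(g/\gamma-1)(W_1)\big]=e^{-t_0(1-t_0)|\xi|^2/2}\int e^{\mathrm{i}t_0\xi'y}(g-\gamma)(y)\,dy .
$$
Hence $g=\gamma$. Finite normal mixtures are identifiable \cite{YS68}, so all clusters of positive weight are standard normal. Then $L_0(\theta)=\int\gamma\log\gamma+\log\max_j\pi_j$, and local maximality forces $\max_j\pi_j=1$. This value is the global maximum by Gibbs' inequality, as in \cite{GHMMR23}.

For (b), the right side of (\ref{ident}) is at least $\Psi_t=\int\gamma\log(G_t/G_0)+1-M_t$, a martingale starting at $0$. By (\ref{stop}), some Brownian path keeps it above $-\varepsilon$. At $t=1$ all clusters are multiples of $\gamma$, and shifting all the weight to the heaviest one can only increase $L_0$. \fin

\begin{remark}
Concentration steps never decrease the continuous function $L_0$. By (a), no configuration with two or more positive weights attracts all starting points near it. The proof also covers every other constraint that is convex in the inverse scatter matrices and is satisfied by $S$, such as a common scatter matrix.
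\end{remark}

With trimming, spurious local maxima can no longer be excluded. A new cluster of very small weight lies entirely below the threshold, so the best solution with too few clusters remains a local maximum when $k$ is increased. Section \ref{s4} shows that local maxima with too many clusters can also occur. The relevant question is therefore how far the criterion must drop before such a solution can be left.

Trimming also destroys the martingale property. The next lemma, proved in Appendix \ref{apA}, shows that the resulting downward drift is of order $1/p$, however much is trimmed. Its factor $\nu$ is the usual shrinkage of the minimum covariance determinant estimator \cite{BDJ93}.

\begin{lemma}\label{le2}
Let $p\ge3$, let $E$ be a ball centred at $0$, and put $\beta=\int_E\gamma$ and $\nu=(p\beta)^{-1}\int_E|x|^2\gamma$. Define $G_t$ with this $\nu$, and let $q_j=\log(g_j/\gamma)$. For every stopping time $\tau\le1$,
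$$
\E\int_E\gamma\log(G_\tau/G_0)\ \ge\ -\frac1{p-2}\Big(2\sum_j\operatorname{Var}_\gamma q_j\Big)^{1/2}.
$$
Moreover, $p(1-\nu)^2\le4\log(1/\beta)$, and $\int\gamma^2/\varphi\le\beta^{-4}$ if $\nu\ge3/4$.
\end{lemma}

From now on $C$ denotes absolute constants, which may change from line to line. The inequality of Carbery and Wright \cite[Theorem 8]{CW01} gives
\begin{equation}\label{cw}
\|q\|_{L^2(N)}\le \frac{C\,s}{N(|q|\le s)^2}
\end{equation}
for every normal law $N$ in any dimension, every polynomial $q$ of degree at most two and every $s>0$. In Appendix \ref{apB} we deduce from it that a small part of a normal distribution is never close to normal.

\begin{lemma}\label{le3}
Let $f$ and $g$ be positive multiples of normal densities, let $V$ be measurable, and put
$$
a=\int_Vf,\qquad d=\int_Vf\log(f/g)-a+\int g .
$$
Then $d\ge0$. If $a\le\frac12\int f$ or $\int g\le a/2$, then $d\ge a/C$.
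\end{lemma}

We turn to several components. Let $P_0$ have density $\sum_{i=1}^{k_0}f_i$, where $f_i=w_i\phi(\cdot;m_i,S_i)$ and $w_i>0$. We measure their overlap by
$$
\omega=\sum_{i\ne i'}\int\sqrt{f_if_{i'}} .
$$
Fix $k$ and put $K=k+k_0$. The distance from $Q$ to the model is $\rho=\sup_A|Q(A)-P_0(A)|$. Here $A$ runs over intersections of two sets of the form $\{\max_{j\le K}q_j>\max_{j\le K}\tilde q_j\}$, with polynomials $q_j,\tilde q_j$ of degree at most two.

For a configuration $\theta$ with threshold $\lambda_\theta$, let $B(\theta)=\{G_\theta>\lambda_\theta\}$ be its retained region. Its misclassification probability is
$$
e(\theta)=\min_\sigma\sum_{i=1}^{k_0}\int_{B(\theta)\setminus Z_{\sigma(i)}(\theta)}f_i .
$$
The map $\sigma$ matches components to distinct clusters, and the cell of an unmatched component is taken to be empty. Both splitting and merging of components contribute to $e(\theta)$.

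\begin{theorem}\label{th2}
There is an absolute constant $C$ with the following property. Let $0<\eta\le1/C$, $\ell=\log(1/\eta)$ and $0\le\alpha\le1/2$, and assume
\begin{itemize}
\item[(A1)] $\omega\le\exp(-k_0^3\eta^{-6})$,
\item[(A2)] $\rho\le\eta$,
\item[(A3)] $\alpha\le\eta$ or $p\ge K^5\eta^{-4}$.
\end{itemize}
Then every configuration $\theta$ with $k$ clusters, completed with clusters of weight zero, is the starting point of a continuous path $(\theta_s)_{0\le s\le1}$ of configurations with $2K$ clusters such that:
\begin{itemize}
\item[(a)] $L_\alpha(\theta_s)\ge L_\alpha(\theta)-C\eta\ell$ for all $s$.
\item[(b)] Apart from clusters of total weight $\eta$, the end point $\theta_1$ has one cluster for each $i$ in a set $\mathcal I$ with $\sum_{i\notin\mathcal I}w_i\le\alpha+C\eta$. This cluster has mean $m_i$ and scatter matrix $\nu_iS_i$, where $3/4\le\nu_i\le1$. If $\alpha\le\eta$, these clusters are exactly $(1-\eta)f_1,\dots,(1-\eta)f_{k_0}$.
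\item[(c)] $L_\alpha(\theta_1)\ge L_\alpha(\theta)+e(\theta)^7/C-C\eta\ell$. If $\alpha\le\eta$, the exponent $7$ can be replaced by $1$.
\item[(d)] All eigenvalues on the path lie in the smallest interval that contains those of the matrices $\Sigma_j$, $S_i$ and $\nu_iS_i$.
\end{itemize}
\end{theorem}

\begin{remark}
By (d), the path satisfies the eigenvalue constraint as soon as $c$ is at least the ratio of the end points of that interval. None of the bounds depends on $c$.

Condition (A1) involves neither $p$ nor $k$. For a common scatter matrix it holds when the Mahalanobis distances between the means are at least $4k_0^{3/2}\eta^{-3}$. It also allows concentric components that are separated only by their scatter matrices.

For (A2), let $Q$ be the empirical measure of $n$ independent observations from $P_0$, of which a fraction $\varepsilon$ is then replaced arbitrarily. Membership of a point in a set $A$ is decided by the signs of $2K^2$ linear forms in $O(Kp^2)$ coefficients, so these sets have Vapnik--Chervonenkis dimension $O(Kp^2\log K)$. The standard uniform bound \cite[Chapters 2--4]{DL01} gives, with probability at least $1-\delta$,
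$$
\rho\le\varepsilon+C\sqrt{\big(Kp^2\log K+\log(1/\delta)\big)/n}.
$$
When the right side is at most $\eta$, the theorem applies on this event to all starting configurations simultaneously.
\end{remark}

\noindent\textit{Proof of Theorem \ref{th2}: } We add the true components with a small weight, show that each cluster then matters for only one component, and localize the clusters component by component. Throughout, $\eta$ is smaller than a suitable absolute constant.

\medskip\noindent\textit{Step 1: seeds.} Put $g_j=(1-\eta)\pi_j\phi(\cdot;\mu_j,\Sigma_j)$ for $j\le k$, and add the \emph{seeds} $g_{k+i}=\eta f_i$. This configuration has $K$ clusters. Denote its envelope by $G$, its cells by $Y_j$, its optimal trimming function by $z$ and its threshold by $\lambda$, and let $B=\{G>\lambda\}$. As $P_0(G=\lambda)=0$, condition (A2) gives
\begin{equation}\label{mass}
Q(G=\lambda)\le2\eta,\qquad|P_0(B)-(1-\alpha)|\le\eta .
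\end{equation}
The second bound also holds for $B(\theta)$.

Let $T=\exp(k_0^3\eta^{-6})$. The sets $D_i=\{f_i>Tf_{i'}\text{ for all }i'\ne i\}$ are disjoint, and $\sum_i\int_{D_i^c}f_i\le\sqrt T\,\omega\le\eta$. Put $A_i=D_i\cap\{G\le f_i/\eta\}$. Since $\sum_i\int_{D_i\setminus A_i}f_i\le\eta\int G\le\eta$ and $G\ge\eta f_i$, we obtain
\begin{equation}\label{good}
\sum_i\int_{A_i^c}f_i\le2\eta,\qquad |\log(G/f_i)|\le\ell\ \text{ on }A_i .
\end{equation}

\medskip\noindent\textit{Step 2: each cluster matters for one component.} Let $\delta=\eta/k_0$. Say that a cluster $j\le k$ is \emph{attached} to component $i$ if
$$
\int_{A_i\cap Y_j}f_i\ge\delta\Big(\int g_j+\frac1K\Big).
$$
In that case $A_i\cap Y_j$ has probability at least $\eta\delta$ under $N_p(\mu_j,\Sigma_j)$, and at least $\delta/K$ under $N_p(m_i,S_i)$. On this set $|\log(g_j/f_i)|\le\ell$, so (\ref{cw}) yields
\begin{equation}\label{norms}
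\Big\|\log\frac{g_j}{f_i}\Big\|_{L^2(N_p(\mu_j,\Sigma_j))}\le\frac{C\ell}{(\eta\delta)^2},\qquad
\Big\|\log\frac{g_j}{f_i}\Big\|_{L^2(N_p(m_i,S_i))}\le\frac{C\ell K^2}{\delta^2}.
\end{equation}
Suppose that $j$ is attached to two components $i$ and $i'$. The first bound shows that $\log(f_i/f_{i'})$ has norm at most $2C\ell(\eta\delta)^{-2}$ under $N_p(\mu_j,\Sigma_j)$. This function exceeds $\log T$ on $A_i\cap Y_j$, so its norm is at least $\sqrt{\eta\delta}\log T$. Hence $\log T\le2C\ell k_0^{5/2}\eta^{-5}$, which is false for small $\eta$.

Let $J_i$ consist of the seed $k+i$ and the clusters attached to $i$. We have shown that these groups are disjoint. Put $G_i=\max_{j\in J_i}g_j$, so that $G_i\ge\eta f_i$. Let $O_i$ be the complement of $A_i\cap\bigcup_{j\in J_i}Y_j$. No other seed attains the envelope on $A_i$, and the unattached pairs $(i,j)$ account for mass at most $2k_0\delta=2\eta$. Therefore
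\begin{equation}\label{exc}
\sum_i\int_{O_i}f_i\le4\eta,\qquad G=G_i\ \text{ outside }O_i .
\end{equation}

\medskip\noindent\textit{Step 3: the retained region.} If $\alpha\le\eta$, let $\mathcal I$ contain all components, and put $E_i=\R^p$ and $\beta_i=\nu_i=1$.

If $\alpha>\eta$, let $E_i$ be the ellipsoid $\{f_i>\lambda\}$ and $\beta_i$ its probability under $N_p(m_i,S_i)$. By (\ref{good}), the sets $B$ and $E_i$ can differ within $A_i$ only where $|\log(f_i/\lambda)|\le\ell$. Under $N_p(m_i,S_i)$ this is the event that a $\chi^2_p$ variable falls in an interval of length $4\ell$. It has probability at most $C\ell/\sqrt p\le\eta$ by (A3). Put $\mathcal I=\{i:\beta_i\ge4\eta\}$, and redefine $E_i=\emptyset$ for $i\notin\mathcal I$. For $i\in\mathcal I$, the set $E_i$ is a centred ball in the coordinates $S_i^{-1/2}(x-m_i)$. Let $\nu_i$ be its factor in Lemma \ref{le2}. Then $1-\nu_i\le2\sqrt{\ell/p}\le1/4$.

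In both cases,
\begin{equation}\label{ell}
\sum_i\int_{B\triangle E_i}f_i\le C\eta .
\end{equation}
Write $b_i=w_i\beta_i$, $b=\sum_{i\in\mathcal I}b_i$ and $\varphi_i=\phi(\cdot;m_i,\nu_iS_i)$. By (\ref{mass}) and (\ref{ell}), $b\ge1-\alpha-C\eta>0$. In particular, $\sum_{i\notin\mathcal I}w_i\le\alpha+C\eta$.

\medskip\noindent\textit{Step 4: a comparison inequality.} Let $g'=(g'_j)_{j\le K}$ be any configuration, with envelope $G'$, such that $G_i'=\max_{j\in J_i}g'_j>0$ for $i\in\mathcal I$. Let $\theta[g']$ be the configuration with the $2K$ clusters $(1-\eta)g_j'$ and $\eta g_j$. The clusters $\eta g_j$ will stay fixed, which limits what any single observation can lose. We claim that
\begin{equation}\label{key}
L_\alpha(\theta[g'])\ge L_\alpha(\theta)+\mathcal D(g')-C\eta\ell,\qquad \mathcal D(g')=\sum_{i\in\mathcal I}\int_{E_i}f_i\log\frac{G_i'}{G_i}.
\end{equation}

Let $h$ and $h_i$ be the functions $\log(G'/G)$ and $\log(G_i'/G_i)$ with their values truncated to $[-\ell,2\ell]$. The envelope of $\theta[g']$ is at least $(1-\eta)Ge^h$, and $G\ge(1-\eta)G_\theta$. Using $z$ as trimming function, we get
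$$
L_\alpha(\theta[g'])\ge L_\alpha(\theta)+2\log(1-\eta)+Q[zh].
$$
By (\ref{mass}), $Q[zh]\ge Q[I_Bh]-2\eta\ell$. The formula
$$
Q[I_Bh]=-\ell\,Q(B)+\int_{-\ell}^{2\ell}Q\big(B\cap\{G'>e^sG\}\big)\,ds
$$
and (A2) give $Q[I_Bh]\ge P_0[I_Bh]-4\eta\ell$. Since $h\ge h_i$ outside $O_i$, (\ref{exc}) and (\ref{ell}) give
$$
P_0[I_Bh]\ge\sum_{i\in\mathcal I}\int_{E_i}f_ih_i-C\eta\ell .
$$
Finally, $\min(s,2\ell)\ge s-\eta^2e^s$ for all real $s$. Removing the truncation from the $h_i$ therefore costs at most
$$
\eta^2\sum_{i\in\mathcal I}\int f_i\,G_i'/G_i\le\eta\sum_{i\in\mathcal I}\int G_i'\le\eta .
$$
This proves (\ref{key}).

\medskip\noindent\textit{Step 5: the path.} First change the weights linearly from $\theta$ to $\theta[g]$. The envelope stays above $(1-\eta)^2G_\theta$, so (a) holds on this piece. The rest of the path has the form $\theta[g']$, and by (\ref{key}) it suffices to keep $\mathcal D(g')\ge-2\eta$.

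Next let the weights in $g'$ outside $J=\bigcup_{i\in\mathcal I}J_i$ decrease to zero, and increase those in $J$ proportionally. On this piece $\mathcal D(g')\ge0$.

Now apply (\ref{loc}) to each group $J_i$ with $i\in\mathcal I$, using the coordinates $S_i^{-1/2}(x-m_i)$ and $\nu=\nu_i$. One standard Brownian motion drives all groups. Let $G_{i,t}$ be the envelope of the transformed functions $g_j$, $j\in J_i$, and let $M_t$ be the total mass of all groups. For every stopping time $\tau\le1$,
\begin{equation}\label{drift}
\E\int_{E_i}f_i\log(G_{i,\tau}/G_i)\ge-w_i\eta .
\end{equation}
Indeed, if $\alpha\le\eta$ the left side vanishes by Lemma \ref{le1}. Otherwise Lemma \ref{le2} and the second bound in (\ref{norms}) show that it is at least $-Cw_i\ell K^{5/2}\delta^{-2}/p$, the seed contributing no variance. Then (\ref{drift}) follows from (A3).

Let $g'$ be the transformed clusters divided by $M_t$. As $-\log M_t\ge1-M_t$,
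$$
\mathcal D(g')\ge\Psi_t:=\sum_{i\in\mathcal I}\int_{E_i}f_i\log(G_{i,t}/G_i)+b(1-M_t).
$$
Since $M_t$ is a martingale with $M_0\le1$, we have $\Psi_0\ge0$ and $\E\Psi_\tau\ge-\eta$. By (\ref{stop}), some Brownian path keeps $\Psi_t>-2\eta$ on $[0,1]$. We follow that path.

At its end, all clusters of $J_i$ are multiples of $\varphi_i$. Up to a constant, $\mathcal D(g')$ is then $\sum_ib_i\log\pi_{(i)}$, where $\pi_{(i)}$ is the largest weight in $J_i$. Change the weights linearly until the heaviest cluster of each group has weight $b_i/b$ and all others have weight zero. By Gibbs' inequality and concavity, $\mathcal D(g')$ does not fall below its value at the start of this piece. The final configuration $g'$ consists of the clusters $f_i^*=(b_i/b)\varphi_i$. This proves (a) and (b), and (d) follows from (\ref{prec}).

\medskip\noindent\textit{Step 6: the gain.} Let $\mathcal D^*$ be the final value of $\mathcal D(g')$. At $t=1$ the function $f_i^*/G_{i,1}$ is constant, equal to the value of $f_i^*/G_i$ at a random point with density $\varphi_i$. So (\ref{drift}) with $\tau=1$ gives
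$$
\mathcal D^*+\eta\ge b\sum_{i\in\mathcal I}\int f_i^*\log(f_i^*/G_i).
$$
For $j\in J_i$, let $V_j$ be the cell of $g_j$ within its group. Let $a_j$ and $d_j$ be the quantities of Lemma \ref{le3} for $f_i^*$, $g_j$ and $V_j$. Since $\sum_{j\in J}a_j=1\ge\sum_{j\in J}\int g_j$, the right side above is at least $b\sum_{j\in J}d_j$.

At most one $j\in J_i$ has $a_j>\frac12\int f_i^*$. If there is one and $j\le k$, set $\sigma(i)=j$. All other components are left unmatched. If this $j$ is the seed, then $a_j>w_i\beta_i/2\ge2\int g_j$. Thus Lemma \ref{le3} gives $d_j\ge a_j/C$ for every unmatched $j\in J$. With $n_i=\int_{V_{\sigma(i)}^c}\varphi_i$, we conclude that
\begin{equation}\label{ni}
\sum_{i\in\mathcal I}w_i\beta_in_i\le C(\mathcal D^*+\eta).
\end{equation}
By the Cauchy--Schwarz inequality and the last claim of Lemma \ref{le2},
$$
\int_{E_i\setminus V_{\sigma(i)}}f_i\le w_i\min\big(\beta_i,\beta_i^{-2}n_i^{1/2}\big)\le w_i(\beta_in_i)^{1/7}.
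$$
Outside $O_i$ the sets $V_{\sigma(i)}$ and $Y_{\sigma(i)}$ coincide. Jensen's inequality, (\ref{exc}), (\ref{ell}) and (\ref{ni}) now give
$$
e':=\sum_{i=1}^{k_0}\int_{B\setminus Y_{\sigma(i)}}f_i\le C(\mathcal D^*+\eta)^{1/7}+C\eta .
$$
If $\alpha\le\eta$, then $\int_{E_i\setminus V_{\sigma(i)}}f_i=w_in_i$, and the exponent $1/7$ becomes $1$.

It remains to compare $e'$ with $e(\theta)$. Let $Y$ be the union of the cells of the seeds, so that $P_0(B\cap Y)\le e'$. If $(1-\eta)\lambda_\theta\ge\lambda$, then $B(\theta)\subset B$. Otherwise $B\setminus Y\subset B(\theta)$. In either case $P_0(B(\theta)\setminus B)\le e'+2\eta$ by (\ref{mass}). As $Y_j\subset Z_j(\theta)$ for $j\le k$, we get $e(\theta)\le2e'+2\eta$. Together with (\ref{key}), this proves (c). \fin

\section{Consequences for the choice of the number of clusters}\label{s3}

In this section the assumptions of Theorem \ref{th2} are in force. We first show that a solution with a wrong number of clusters can be improved by much more than it costs to leave it. Very small clusters must be left out of the count, since outliers may form tight groups of their own.

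\begin{corollary}\label{co1}
Let $2\eta\le\xi<\min_i(w_i-\alpha)/2$. If the number of clusters of $\theta$ with $P_0(Z_j(\theta)\cap B(\theta))>\xi$ is not $k_0$, then a path that never loses more than $C\eta\ell$ increases $L_\alpha$ by at least $\xi^7/C-C\eta\ell$.
\end{corollary}

\pf Suppose that $e(\theta)\le\xi/2$, and take an optimal matching. Every component is then matched, to a cluster of retained probability at least $w_i-\alpha-\eta-\xi/2>\xi$. Every other cluster has retained probability at most $\xi/2$, so the count is $k_0$. Hence $e(\theta)>\xi/2$, and Theorem \ref{th2}(c) applies. \fin

For fixed $\xi$, the gain stays bounded away from zero as $\eta\to0$, while the loss vanishes. The corollary covers starting points with too many clusters and with too few.

If the trimming level is small but exceeds the contamination by a margin, the light clusters in Theorem \ref{th2}(b) can be removed as well. The price now depends on $p$ and $c$.

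\begin{corollary}\label{co2}
Let $0<\alpha\le\eta$ and $\rho\le\alpha/2$, and let the interval in Theorem \ref{th2}(d) be contained in $[a,ca]$ with $c<\infty$. Then the path can be continued to the true configuration $(w_i,m_i,S_i)_{i=1}^{k_0}$ with a further loss of at most $C\eta\log\big(k_0(4c)^p/\alpha\big)$.
\end{corollary}

\pf Let $F=\max_if_i$ have threshold $\lambda_0$, and keep the notation of the previous proof. Then
$$
\alpha/2\le P_0(F\le\lambda_0)\le\sum_i\int\sqrt{\lambda_0f_i}\le\sqrt{\lambda_0k_0}\,(8\pi ca)^{p/4}.
$$
Since $G\le(2\pi a)^{-p/2}$, it follows that $G/\lambda_0\le\Lambda:=4k_0(4c)^{p/2}/\alpha^2$.

Every envelope $H$ satisfies $L_\alpha(H)\le(1-\alpha)\log\lambda_0+Q[\log_+(H/\lambda_0)]$, with equality for $H=F$. The envelope of $\theta_1$ is at most $\max(F,\eta G)$, and $Q(\eta G>F)\le3\eta$ by (\ref{good}) and (A2). Hence $L_\alpha(\theta_1)\le L_\alpha(F)+3\eta\log\Lambda$. While the weights change linearly from $\theta_1$ to the true configuration, the envelope stays above $(1-\eta)F$. \fin

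Some algorithms reassign one observation at a time instead of updating parameters, as in \cite{TS14}. They face no higher barriers. Call \emph{elementary} a move that relabels one retained observation, or exchanges it with a trimmed observation, which may receive any label.

\begin{corollary}\label{co3}
Let $Q=P_n$ with $n\alpha$ an integer. Let $\theta$ maximize (\ref{tclust}) for a given partition, and suppose that the path of Theorem \ref{th2} satisfies the eigenvalue constraint. Then elementary moves lead from this partition to one that is optimal for $\theta_1$. Along the way, the maximum of (\ref{tclust}) over the parameters never falls more than $Cn\eta\ell$ below its initial value.
\end{corollary}

\pf For fixed parameters, any partition can be turned into any optimal one without decreasing (\ref{tclust}). It suffices to give each retained observation a best label, and then to exchange the observations whose trimming status differs. There are finitely many partitions, so each $s$ has a neighbourhood in which every optimal partition is also optimal for $\theta_s$. Covering $[0,1]$ by finitely many such neighbourhoods gives a chain of elementary moves through partitions that are optimal for some $\theta_s$. Theorem \ref{th2}(a) completes the proof. \fin

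\section{Illustrative examples}\label{s4}

Both examples have $p=1$ and $c=1$, so all clusters share one variance.

The first shows that Theorem \ref{th1} fails under arbitrarily slight trimming. Let $Q=N(0,1)$, let $r$ be its $(1-\alpha/2)$-quantile, and put $\beta=(1-\alpha)/2$. The mean and variance of $Q$ conditioned to $[0,r]$ satisfy
$$
\mu=(\gamma(0)-\gamma(r))/\beta,\qquad\sigma^2+\mu^2=1-r\gamma(r)/\beta .
$$
Let $\theta$ have two clusters with weights $1/2$, means $\pm\mu$ and variance $\sigma^2$. For small $\alpha>0$, every nearby configuration retains two adjacent intervals, and further clusters of small weight stay below the threshold. Write the end points of the intervals as the quantiles of orders $\alpha/2+x$, $1/2+y$ and $1-\alpha/2+x$.

Maximizing over the parameters for this partition gives, up to a constant,
$$
F(x,y)=\sum_\pm\big(\beta\pm(x-y)\big)\log\big(\beta\pm(x-y)\big)-\beta\log V(x,y),
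$$
where $V$ is the within-cluster sum of squares. To second order,
$$
\frac V2=\beta\sigma^2+\frac{(r-\mu)x^2}{\gamma(r)}+\frac{\mu y^2}{\gamma(0)}-\frac{((r-\mu)x+\mu y)^2}{\beta}.
$$
Thus $\sigma^2(F(x,y)-F(0,0))=-Ax^2+2Bxy-Dy^2+o(x^2+y^2)$, with
$$
A=\frac{r-\mu}{\gamma(r)}-\frac{\sigma^2+(r-\mu)^2}{\beta},\quad
B=\frac{\mu r-\mu^2-\sigma^2}{\beta},\quad
D=\frac{\gamma(r)}{\beta}\Big(\frac r\beta-\frac1{\gamma(0)}\Big).
$$
As $\alpha\to0$, we have $A\sim r/\gamma(r)$, $D\sim4r\gamma(r)$ and $B^2\sim8r^2/\pi$. The quadratic form is therefore negative definite for small $\alpha>0$. Since $\theta$ attains $F(0,0)$, it is a local maximum of $L_\alpha$. It is not global, because its deficit with respect to the single cluster $N(0,1)$ tends to $\log2+\frac12\log(1-2/\pi)>0.18$.

For $\alpha=0$ only the variable $y$ remains, and $D=0$. So Theorem \ref{th1} could not have been proved from second derivatives alone.

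The second example shows that Theorem \ref{th2} needs room in the eigenvalue constraint. Take $\alpha=0$ and $Q=P_0=\frac12N(-1,\varepsilon^2)+\frac12N(1,\varepsilon^2)$ with $\varepsilon<1$. Consider any number of clusters with common variance $s$. The inequality $(u+\varepsilon v)^2\ge(1-\varepsilon)u^2-\varepsilon v^2$ gives
\begin{align*}
L_0(\theta)+\tfrac12\log(2\pi s)
&\le\frac\varepsilon{2s}+\frac12\sum_{\pm}\max_j\Big\{\log\pi_j-\frac{(1-\varepsilon)(\pm1-\mu_j)^2}{2s}\Big\}\\
&\le\frac\varepsilon{2s}+\max\Big\{-\log2,\ -\frac{1-\varepsilon}{2s}\Big\},
\end{align*}
according to whether the two maxima are attained by different clusters or by the same one. For $s=1/(2\log2)$ this yields $L_0+\frac12\log(2\pi)\le-0.5298+O(\varepsilon)$. For the single cluster $N(0,1)$ the same quantity is $-(1+\varepsilon^2)/2$. Every path from that cluster to the true configuration passes through this value of $s$. It therefore loses more than $0.029$ for all small $\varepsilon$, however well separated the components are.

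\section{Conclusions and further directions}\label{s5}

The weights in the classification likelihood remove superfluous clusters at the level of local maxima, and not only at the global one. This is exact for an untrimmed normal distribution. For separated normal components it holds up to a loss of order $\eta\log(1/\eta)$, where $\eta$ accounts for overlap, sampling error, contamination and trimming. In high dimension the effect of trimming on this bound disappears.

Theorem \ref{th2} and the second example suggest searching with spare clusters, a generous value of $c$ and some tolerance for small decreases of the criterion. However, our paths are constructed from the true components, and we have not shown that concentration steps find them. A bound on the running time of a data-driven search is the main open problem.

The exponents in Theorem \ref{th2} have not been optimized. We do not know whether a fixed trimming level can create deep spurious maxima in low dimension when $c$ is large. Finally, $\alpha$ was treated as given, and whether a small group is a cluster or a set of outliers remains a decision for the user.

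\appendix

\section{Proof of Lemma \ref{le2}}\label{apA}

We have $\log(G_t/\varphi)(x)=\psi(W_t+\sqrt{1-t}\,x)$ with $\psi=\log(\gamma/\varphi)+\max_jq_j$. Replace the maximum by $\zeta^{-1}\log\sum_je^{\zeta q_j}$, which converges to it uniformly as $\zeta\to\infty$. It suffices to prove the bound for this smooth $\psi$.

Put $h(x)=\psi(v+\sqrt{1-t}\,x)$ and $U(t,v)=\int_Eh\gamma$. For $t<1$,
\begin{equation}\label{gen}
\partial_tU+\frac\nu2\Delta_vU=\frac1{2(1-t)}\int_E(\nu\Delta h-x'\nabla h)\,\gamma .
\end{equation}
Let $r$ be the radius of $E$, let $\chi$ be the $\chi^2_p$ density, and let $\bar h(y)$ be the average of $h(\sqrt y\,u)$ over unit vectors $u$. By the definition of $\nu$, the function $H(y)=\int_0^y(p\nu-s)\chi(s)\,ds$ vanishes at $0$ and $r^2$, and it is nonnegative in between. Integrating by parts, the integral in (\ref{gen}) equals
$$
\int_0^{r^2}\big\{4\nu y\,\bar h''+2(p\nu-y)\bar h'\big\}\chi\,dy=\int_0^{r^2}\bar h''\kappa\,dy,\qquad\kappa=4\nu y\chi-2H .
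$$
From $(2y\chi)'=(p-y)\chi$ we get $\kappa(y)=2(1-\nu)\int_0^ys\chi(s)\,ds$. As $\nu\le1$, this shows that $0\le\kappa\le4y\chi$.

Since $q_j$ is quadratic, $q_j(v+\sqrt{(1-t)y}\,u)$ is an affine function of $y$ plus $\sqrt{(1-t)y}\,u'\nabla q_j(v)$. Its second derivative in $y$ is $-\frac14\sqrt{1-t}\,y^{-3/2}u'\nabla q_j(v)$. The second derivative of the smoothed maximum is at least a convex combination of these numbers, and hence at least
$$
-\tfrac14\sqrt{1-t}\;y^{-3/2}\Big(\sum_j(u'\nabla q_j(v))^2\Big)^{1/2}.
$$
The quadratic term $\log(\gamma/\varphi)$ contributes an affine function to $\bar h$. With $\Gamma(v)^2=\sum_j|\nabla q_j(v)|^2$, averaging over $u$ gives
$$
\bar h''(y)\ge-\tfrac14\sqrt{(1-t)/p}\;y^{-3/2}\,\Gamma(v).
$$
Because $\int y^{-1/2}\chi\le(p-2)^{-1/2}$, expression (\ref{gen}) is at least
$$
-\frac{\Gamma(v)}{2(p-2)\sqrt{1-t}} .
$$
The gradients $\nabla q_j$ are affine and $t\nu\le1$, so
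$$
\E\,\Gamma(W_t)^2\le\sum_j\int|\nabla q_j|^2\gamma\le2\sum_j\operatorname{Var}_\gamma q_j .
$$
The function $U$ grows at most quadratically in $v$, and $\nabla_vU$ at most linearly. We may thus take expectations in It\^o's formula at time $\min(\tau,t_0)$ and let $t_0\uparrow1$. Since $\int_0^1dt/(2\sqrt{1-t})=1$, the first claim follows.

Gibbs' inequality for the densities $I_E\gamma/\beta$ and $\varphi$ gives
$$
\log\frac1\beta\ge\frac1\beta\int_E\gamma\log\frac\varphi\gamma=\frac p2(\nu-1-\log\nu)\ge\frac{p(1-\nu)^2}4 .
$$
Finally, for $\nu\ge3/4$,
$$
\int\frac{\gamma^2}\varphi=\Big(1+\frac{(1-\nu)^2}{2\nu-1}\Big)^{p/2}\le e^{p(1-\nu)^2}\le\beta^{-4}.
$$
\fin

\section{Proof of Lemma \ref{le3}}\label{apB}

The inequality $f\log(f/g)-f+g\ge(\sqrt f-\sqrt g)^2$ gives $d\ge\int(\sqrt{I_Vf}-\sqrt g)^2\ge0$. Suppose that $d<\varepsilon^2a$ for a small absolute constant $\varepsilon$. We show that then neither of the two conditions holds.

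Put $b=\int g$ and let $N$ be the law with density $g/b$. The triangle inequality in $L^2$ gives $|\sqrt b-\sqrt a|\le\varepsilon\sqrt a$, so $b>a/2$. Consequently $N[(\sqrt{I_Vf/g}-1)^2]\le2\varepsilon^2$. By Markov's inequality, $q=\log(f/g)$ satisfies $N(|q|\le5\varepsilon)\ge1/2$, and (\ref{cw}) gives $\|q\|\le C\varepsilon$ in $L^2(N)$.

In suitable standardized coordinates, $q=q_0+\sum_l\{s_lx_l+t_l(x_l^2-1)\}$ and $\|q\|^2=q_0^2+\sum_l(s_l^2+2t_l^2)$. For small $\varepsilon$ all $|t_l|\le1/4$, and so
$$
\log N[e^q]=q_0+\sum_l\Big\{\frac{s_l^2}{2(1-2t_l)}-t_l-\frac12\log(1-2t_l)\Big\}\le\|q\|+\|q\|^2 .
$$
Therefore $\int f=b\,N[e^q]\le(1+\varepsilon)^2e^{C\varepsilon}a<2a$. \fin

\end{document}
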